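# A short proof of the phase transition for the Bethe approximation to pattern maximum likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Fernandes, Kashyap and Krishnapur studied the degree-$M$ Bethe approximation to the pattern likelihood. They proved that, for large $M$, the uniform distribution changes from a local maximum to a local minimum at an explicit alphabet size. Most of their proof is a discrete Gaussian approximation used to evaluate one variance. We obtain this variance from an exact switching identity and a crude tail bound, which gives a short, self-contained proof of the full theorem. We also prove their conjecture that the Bethe permanent itself has the same threshold.

## 1. Statement and background

A pattern is described by positive integers $\mu_1,\dots,\mu_m$, the multiplicities of its symbols. Assume $m\ge2$ and put

$$
n=\sum_j\mu_j,\qquad S=\sum_j\mu_j^2,\qquad \Upsilon=\frac{n^2-n}{S-n},
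$$

with $\Upsilon=\infty$ if $S=n$. Fix an alphabet size $k\ge m$ and set $\mu_j=0$ for $m<j\le k$. For a probability vector $p\in\mathbb R^k$, let $\theta_{ij}=p_i^{\mu_j}$. Write $u=(1/k,\dots,1/k)$.

Replace each entry $\theta_{ij}$ by the block $\theta_{ij}P^{(i,j)}$, where the $P^{(i,j)}$ are independent uniform $M\times M$ permutation matrices. Vontobel's *degree-$M$ lifted permanent* [7] is

$$
\beta_M(p)=\Big(\mathbb E\,\operatorname{perm}\big(\theta_{ij}P^{(i,j)}\big)_{i,j\le k}\Big)^{1/M}.
$$

The function $\beta_1$ is proportional to the probability of the pattern under $p$.

Define the threshold $\Upsilon_B$ in four cases.

- **(a)** If $S=n$, let $\Upsilon_B=\infty$.
- **(b)** If $S>n$ and $m=2$, let $\Upsilon_B$ be any number in $(2,3)$ when $\mu_1=\mu_2$, and any number in $(1,2)$ otherwise.
- **(c)** If $S>n$, $m\ge3$ and $\Upsilon<\frac{\sqrt n+1}{\sqrt n-1}$, let $\Upsilon_B=\Upsilon$.
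- **(d)** Otherwise, let
$$
\Upsilon_B=\frac{S+n^2-2n+\sqrt{(n^2+2n-S)^2-4n^3}}{2(S-n)}.
$$

**Theorem 1** (Chan, Fernandes, Kashyap and Krishnapur [1, Theorem 3]). *For each $k\ge m$ and all sufficiently large $M$, the point $u$ is a strict local maximum of $\beta_M$ on the probability simplex if $k<\Upsilon_B$, and a strict local minimum if $k>\Upsilon_B$. In case (d), $\Upsilon-1\le\Upsilon_B<\Upsilon$.*

### Previous work

Fernandes and Kashyap [3] found the transition for $M=1$, where the threshold is $\Upsilon$.

The only proof of Theorem 1 that I know is the one in [1]. It reduces the problem to the variance of an entry of a random integer matrix. It then finds the most likely matrix by majorization, approximates the law near that matrix by a discrete Gaussian, bounds the tails of both laws, and computes the Gaussian moments by Poisson summation. This occupies Section 5 and Appendices D–F of [1].

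Greenhill, Janson and Ruciński [4] had earlier evaluated the normalizing sum of this random matrix by Laplace's method. Mori and Tanaka [5] treat general graph covers. Adapting that method to the variance would require Stirling's formula, a second-order analysis of the entropy, and a comparison of lattice sums with Gaussian integrals.

### What is new

We compute the variance without approximating the distribution. A bijection gives the exact identity (7) below. Substituting a quadratic polynomial into it gives the variance, and a crude tail bound controls the remainder. We need no Stirling formula, Gaussian sum or integral, or knowledge of the most likely matrix. No outside result is used in the proofs.

The reduction to a variance follows [1]. So does the idea of bounding the weights row by row and comparing with a circulant matrix, which we make quantitative. The bijection is the standard $2\times2$ switch on contingency tables [2]. Deriving a moment identity from such a move is an idea from Stein's method of exchangeable pairs [6].

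Section 2 is the entire proof of Theorem 1. Section 3 is a separate addition, which proves the conjecture in [1, Section 6].

**Notation.** $J$ is the all-ones matrix, $|\cdot|$ is the Euclidean norm of a vector or matrix, and $\bar x$ is the vector $x$ with its mean subtracted from each coordinate.

## 2. Proof of Theorem 1

### Step 1. Reduction to one variance

Let $\mathcal A$ be the set of nonnegative integer $k\times k$ matrices with all row and column sums equal to $M$. Put

$$
h(x)=\frac{(M-x)!}{x!},\qquad w(A)=\prod_{i,j}h(a_{ij}).
$$

Say that a $kM\times kM$ permutation matrix has *type* $A\in\mathcal A$ if it has $a_{ij}$ ones in block $(i,j)$. To construct one, assign the rows to blocks, assign the columns to blocks, and match them within each block. The number of ways is

$$
\frac{M!^k}{\prod a_{ij}!}\cdot\frac{M!^k}{\prod a_{ij}!}\cdot\prod a_{ij}!\,.
$$

The probability that all its ones are also ones of the random blocks $P^{(i,j)}$ is $\prod\big((M-a_{ij})!/M!\big)$. Hence, as in [1, 4],

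$$
\beta_M(p)^M=M!^{\,2k-k^2}\sum_{A\in\mathcal A}w(A)\prod_{i,j}p_i^{\mu_ja_{ij}}.
$$

From now on $A\in\mathcal A$ is random, with probability proportional to $w(A)$, and $T=(t_{ij})=A-\frac MkJ$. For positive $p$, put $\ell_i=\log(kp_i)$. The last formula gives

$$
\log\frac{\beta_M(p)}{\beta_M(u)}=\frac nk\sum_i\ell_i+\frac1M\log\mathbb E\,e^{\ell^{\top}T\mu}.\tag{1}
$$

The rows and columns of $T$ sum to zero, and its law is invariant under row permutations and under column permutations. Thus $\mathbb ET=0$.

For fixed $j,j'$, the matrix $(\mathbb E\,t_{ij}t_{i'j'})_{i,i'}$ is constant on the diagonal, is constant off it, and has zero row sums. It therefore equals $c_{jj'}(I-J/k)$ for some scalar $c_{jj'}$. The matrix $(c_{jj'})$ has the same three properties. So there is a number $v_M$ such that

$$
\mathbb E\,t_{ij}t_{i'j'}=Mv_M\Big(\delta_{ii'}-\frac1k\Big)\Big(\delta_{jj'}-\frac1k\Big).\tag{2}
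$$

For fixed $M$, the last term of (1) is then $\frac12v_M|\bar\ell|^2|\bar\mu|^2+O(|\ell|^3)$.

Write $p_i=(1+z_i)/k$, where $\sum z_i=0$. As $z\to0$,

$$
\sum_i\ell_i=-\tfrac12|z|^2+O(|z|^3),\qquad
|\bar\ell|^2=|z|^2+O(|z|^3),\qquad
|\bar\mu|^2=S-\frac{n^2}k.\tag{3}
$$

Consequently, for each fixed $M$,

$$
\log\frac{\beta_M(p)}{\beta_M(u)}=\frac{C_M}{2k}|z|^2+O(|z|^3),
\qquad C_M:=v_M(kS-n^2)-n.\tag{4}
$$

So $u$ is a strict local maximum if $C_M<0$, and a strict local minimum if $C_M>0$.

(For $M=1$, the entry $a_{11}$ is Bernoulli with mean $1/k$, so $v_1=1/(k-1)$. Then $(k-1)C_1=k(S-n)-(n^2-n)$. This recovers the threshold $\Upsilon$ of [3] and [1, Theorem 1].)

### Step 2. The variance

Fix $k\ge3$. We show that

$$
v_M\longrightarrow v_\infty:=\frac{k-1}{k(k-2)}\qquad(M\to\infty).\tag{5}
$$

Implied constants in this step depend only on $k$. Put $f(x)=x(M+1-x)$, so that

$$
f(0)=0,\qquad h(x-1)=f(x)h(x)\quad(1\le x\le M).\tag{6}
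$$

Let $\tau=\max_{i,j}|t_{ij}|$, and note that $\tau\le M$.

**Lemma.** $\mathbb E\tau=O(M^{3/5})$ *and* $\mathbb E\tau^3=O(M^{9/5})$.

*Proof.* For a nonnegative integer vector $a=(a_1,\dots,a_k)$ with sum $M$, let $\phi(a)=\prod_jh(a_j)$. Let $\phi^*$ be the maximum of $\phi$.

Suppose that a largest entry $x$ and a smallest entry $y$ of $a$ satisfy $x-y\ge2$. A *move* replaces them by $x-1$ and $y+1$. By (6), it multiplies $\phi$ by

$$
\frac{f(x)}{f(y+1)}=1+\frac{(x-y-1)(M-x-y)}{(y+1)(M-y)}\ \ge1.
$$

The number $M-x-y$ is the sum of the other $k-2\ge1$ entries, so it is at least $y$. It vanishes only if $y=0$ and $x=M$. Thus if $x<M$, then $M-x-y\ge\max(y,1)\ge(y+1)/2$, and the factor is at least $1+(x-y-1)/(2M)$. After any move there are two positive entries, so only a first move can have $x=M$.

Let $s=\lceil M^{3/5}\rceil$, and suppose that the range $x-y$ of $a$ exceeds $3s$. A move lowers the range by at most 2. We can therefore make $s+1$ successive moves, each starting from range at least $s+1$. This gives

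$$
\phi(a)\le\phi^*\Big(1+\frac s{2M}\Big)^{-s}\le\phi^*e^{-s^2/(4M)}.
$$

If $\tau>3s$, some row of $A$ has range exceeding $3s$, because each row has mean $M/k$. In that case $w(A)\le(\phi^*)^ke^{-s^2/(4M)}$. On the other hand, the circulant matrix whose first row maximizes $\phi$ belongs to $\mathcal A$ and has weight $(\phi^*)^k$. Since $\mathcal A$ has at most $(M+1)^{k^2}$ elements,

$$
\Pr(\tau>3s)\le(M+1)^{k^2}e^{-M^{1/5}/4}=o(M^{-3}).
$$

Both bounds follow, because $\tau\le M$. ∎

**The switching identity.** Write $f_{ij}=f(a_{ij})$. Obtain $A'$ from $A$ by adding

$$
\begin{pmatrix}+1&-1\\-1&+1\end{pmatrix}
$$

to its top left corner. This is a bijection from $\{A\in\mathcal A:a_{12}a_{21}>0\}$ onto $\{A\in\mathcal A:a_{11}a_{22}>0\}$, and it increases $t_{11}$ by 1. By (6),

$$
w(A)f(a_{12})f(a_{21})=w(A')f(a'_{11})f(a'_{22}),
$$

since both sides equal $\prod_{i,j}h(\min(a_{ij},a'_{ij}))$. Multiply by $t_{11}+1=t'_{11}$ and sum. As $f(0)=0$, both sums extend to all of $\mathcal A$. Rearranging gives

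$$
\boxed{\ \mathbb E\big[t_{11}(f_{11}f_{22}-f_{12}f_{21})\big]=\mathbb E\big[f_{12}f_{21}\big].\ }\tag{7}
$$

Since $f$ is quadratic, $f_{ij}=F+Gt_{ij}-t_{ij}^2$, where

$$
F=f(M/k)\sim\frac{k-1}{k^2}M^2,\qquad G=f'(M/k)\sim\frac{k-2}kM.
$$

Using $\tau\le M$, we obtain

$$
\begin{aligned}
f_{11}f_{22}-f_{12}f_{21}&=FG\,(t_{11}+t_{22}-t_{12}-t_{21})+O(M^2\tau^2),\\
f_{12}f_{21}&=F^2+O(M^3\tau).
\end{aligned}
$$

By (2), $\mathbb E[t_{11}(t_{11}+t_{22}-t_{12}-t_{21})]=Mv_M$. So (7) and the lemma give

$$
FG\,Mv_M=F^2+O\big(M^2\,\mathbb E\tau^3+M^3\,\mathbb E\tau\big)=F^2+o(M^4).
$$

Dividing by $FGM$, which has order $M^4$, yields $v_M=F/(GM)+o(1)$. This proves (5).

### Step 3. The sign of $C_M$

First let $k=2$, so that $m=2$. Then $w\equiv1$, so $a_{11}$ is uniform on $\{0,\dots,M\}$ and has variance $M(M+2)/12$. By (2), $v_M=(M+2)/3$, and hence

$$
C_M=\tfrac13(M+2)(\mu_1-\mu_2)^2-n.
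$$

This is negative if $\mu_1=\mu_2$, and is otherwise positive for large $M$, as cases (a) and (b) require.

Now let $k\ge3$. By (5), $C_M\to q(k)/(k(k-2))$, where

$$
q(x)=(x-1)(xS-n^2)-nx(x-2)=(S-n)x^2-(S+n^2-2n)x+n^2.
$$

It remains to show that $q(k)$ has the sign of $k-\Upsilon_B$, and to prove the bounds in case (d).

**Case (a).** Here $q(k)=n\big(n-k(n-1)\big)<0$, since $n\ge2$.

In the other cases $n<S<n^2$, so $1<\Upsilon<\infty$, and

$$
r(x):=\frac{q(x)}{S-n}=(x-1)(x-\Upsilon)+\frac{\Upsilon}{n-1}.
$$

In particular, $r$ is positive outside the interval $(1,\Upsilon)$.

**Case (b).** If $n=3$, then $S=5$ and $\Upsilon=3$. If $n\ge4$, then $S\ge n^2/2$ gives $\Upsilon\le2(n-1)/(n-2)\le3$. So $r(k)>0$, and also $k>\Upsilon_B$.

**Case (c).** Here $n\ge4$, so $\Upsilon_B=\Upsilon<\frac{\sqrt n+1}{\sqrt n-1}\le3$. Again $r(k)>0$ and $k>\Upsilon_B$.

**Case (d).** Here too $n\ge4$. The discriminant of $r$ is

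$$
\frac{n(\Upsilon-1)^2-(\Upsilon+1)^2}{n-1},
$$

which is nonnegative because $\Upsilon\ge\frac{\sqrt n+1}{\sqrt n-1}$. The roots $\rho_1\le\rho_2$ lie in $(1,\Upsilon)$ and have sum $\Upsilon+1$. The quadratic formula for $q$ gives $\rho_2=\Upsilon_B$.

We claim that $\rho_1\le2$. If $\Upsilon\le3$, this follows from $\rho_1\le(\Upsilon+1)/2$. If $\Upsilon>3$, it follows from $r(2)=2-\Upsilon\frac{n-2}{n-1}<0$.

Hence $r(k)=(k-\rho_1)(k-\Upsilon_B)$ has the sign of $k-\Upsilon_B$. Moreover, $\Upsilon_B=\Upsilon+1-\rho_1$ lies in $[\Upsilon-1,\Upsilon)$. This completes the proof of Theorem 1. ∎

## 3. The Bethe permanent itself

Let $\eta(x)=(1-x)\log(1-x)-x\log x$, with $0\log0=0$, and put $H(\Gamma)=\sum_{i,j}\eta(\gamma_{ij})$. For positive $p$, the *Bethe permanent* [7] of $(\theta_{ij})$ is

$$
\beta_\infty(p)=\max_\Gamma\ \exp\Big(\sum_{i,j}\gamma_{ij}\log\theta_{ij}+H(\Gamma)\Big),
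$$

where $\Gamma=(\gamma_{ij})$ ranges over the doubly stochastic $k\times k$ matrices.

Vontobel [7] showed that $\beta_\infty=\limsup_M\beta_M$ pointwise, but this does not transfer local extrema to $\beta_\infty$. The following statement was left as a conjecture in [1, Section 6], and I know of no earlier proof.

**Theorem 2.** *For each $k\ge m$, the point $u$ is a strict local maximum of $\beta_\infty$ if $k<\Upsilon_B$, and a strict local minimum if $k>\Upsilon_B$.*

*Proof.* If $k=2$, then $H\equiv0$, so the maximum is attained at a permutation matrix. For $p=\frac12(1+\varepsilon,1-\varepsilon)$ this gives

$$
\beta_\infty(p)=2^{-n}(1-\varepsilon^2)^{\min(\mu_1,\mu_2)}(1+|\varepsilon|)^{|\mu_1-\mu_2|}.
$$

At $\varepsilon=0$ this has a strict local maximum if $\mu_1=\mu_2$, and a strict local minimum otherwise.

Let $k\ge3$. We first show that $J/k$ is the unique maximizer of $H$. This fact is in [4, Section 3]; here is a proof. Consider $\sum_j\eta(a_j)$ for a nonuniform probability vector $a$ with largest entry $x$ and smallest entry $y$.

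- If $x<1$, then $1-x-y>0$, as in the lemma, so $x(1-x)>y(1-y)$. Since $\eta'(t)=-2-\log\big(t(1-t)\big)$, we have $\eta'(y)>\eta'(x)$, where $\eta'(0)=+\infty$. Moving a little mass from $x$ to $y$ increases the sum.
- If $x=1$, the sum is $0$. This is also its value at $(\frac12,\frac12,0,\dots,0)$, which is not a maximizer by the first case.

So the uniform vector is the only maximizer. Applying this to each row proves the fact.

Write $\Gamma=J/k+X$. Then $X$ ranges over a compact neighbourhood $K$ of $0$ in the space $V$ of matrices with zero row and column sums. Since the entries of $X$ sum to zero and $\eta''(1/k)=-1/v_\infty$,

$$
D(X):=H(J/k)-H(J/k+X)=\frac{|X|^2}{2v_\infty}+O(|X|^3).\tag{8}
$$

The function $D$ is continuous on $K$ and positive away from $0$. With (8) and compactness, this gives $D(X)\ge c|X|^2$ on $K$ for some $c>0$.

Put $Y=\bar\ell\,\bar\mu^{\top}\in V$. For $X\in V$ we have $\ell^\top X\mu=\langle Y,X\rangle$, so

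$$
\log\frac{\beta_\infty(p)}{\beta_\infty(u)}=\frac nk\sum_i\ell_i+\max_{X\in K}\big(\langle Y,X\rangle-D(X)\big).
$$

Comparison with $X=0$ shows that every maximizer satisfies $|X|\le|Y|/c$. By (8) and completing the square, the maximum is at most $\frac12v_\infty|Y|^2+O(|Y|^3)$. For small $Y$, the choice $X=v_\infty Y$ gives a matching lower bound.

Since $|Y|=|\bar\ell|\,|\bar\mu|$, the estimates (3) show that (4) also holds for $M=\infty$, with

$$
C_\infty=v_\infty(kS-n^2)-n=\frac{q(k)}{k(k-2)}.
$$

By Step 3, this has the sign of $k-\Upsilon_B$. ∎
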